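\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\begin{document}
\title{Universality of the matroid stratification of the Hilbert scheme of points on $\P^1$}
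\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Silversmith showed that Schur polynomials generate the matroid stratification of the Hilbert scheme $(\P^1)^{[k]}$. We study the strata that they cut out, and prove that every singularity type of finite type over $\Z$ occurs on one of them.

More precisely, the strata satisfy a global universality theorem, valid simultaneously in characteristic zero and in any finite set of prime characteristics. It preserves rational points over every field that is not algebraic over a finite field. Both restrictions are necessary. As an application, we determine the sets of characteristics in which a stratum can have points.
\end{abstract}
\maketitle

\section{Introduction}
A point of $(\P^1)^{[k]}$ is an ideal $(f)$, where $f=a_0x^k+a_1x^{k-1}y+\cdots+a_ky^k$. Its \textit{tropicalization} records which sets of monomials are linearly dependent modulo $f$, and a \textit{matroid stratum} is the locus of points with a given tropicalization. Silversmith \cite{Sil} found the equations of the strata: the stratification is generated by the Schur polynomials $s_\lambda$ in the $k$ roots of $f$. He pointed out that this turns every question about the strata into one about common zeros of Schur polynomials. He also recorded the expectation, suggested by Mn\"ev's theorem \cite{Mnev}, that matroid strata in Hilbert schemes give rise to arbitrarily bad moduli spaces.

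In this paper we pass from the equations to the geometry. We work over $\Z$. For a set $\Sigma$ of primes and a scheme $X$, let $X_\Sigma$ be the scheme obtained by inverting all primes outside $\Sigma$. Our main result is:

\medskip

\noindent\textbf{Theorem \ref{thm:Main}.} Let $X$ be an affine scheme of finite type over $\Z$, and let $\Sigma$ be a finite set of primes with $X_\Sigma\ne\emptyset$. Then some matroid stratum $\cS$ of some $(\P^1)^{[k]}$ is isomorphic to a countable intersection of open subschemes of $X\times\A^e$, for some $e$, whose image in $X$ is $X_\Sigma$. Moreover, $\cS(K)\to X_\Sigma(K)$ is surjective for every field $K$ that is not algebraic over a finite field.

\medskip

In particular, the strata satisfy Murphy's law in the sense of Vakil \cite{Vakil}, including in mixed characteristic. Countable intersections appear because strata need not be locally closed \cite{Sil}.

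Encoding $X$ by finitely many Schur polynomials is the easier part. It can be done with partitions of at most three columns, and with no auxiliary parameters besides the torus action (Theorem \ref{thm:ThreeColumns}). A stratum, however, prescribes the vanishing or nonvanishing of \emph{all} Schur polynomials, and one unintended zero can change its local rings. Most of our work goes into classifying the sparse multiples, in all degrees, of a polynomial with a prescribed block of coefficients.

For strata of Grassmannians, Lafforgue \cite{Laf} proved universality over all of $\Spec\Z$. Here that statement is false, and the obstruction is the Frobenius map:

\medskip

\noindent\textbf{Theorem \ref{thm:Rigidity}.} If a stratum has points in infinitely many characteristics, then it has points in characteristic zero and in all but finitely many prime characteristics. In root coordinates, the closure of its complex points is a finite union of torsion translates of subtori.

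\medskip

Thus Theorem \ref{thm:Main} fails for every infinite $\Sigma$. Its hypothesis on $K$ is also optimal (Remark \ref{rem:Sharp}). Together, the two theorems classify the characteristic sets of strata (Corollary \ref{cor:Char}).

\medskip

\noindent\textbf{Relation to other work.} The case $k=2$ is described by Zajaczkowska \cite{Zaj}. Maclagan and Silversmith \cite{MS} determined the generic tropicalization on every standard graded Hilbert scheme in two variables. We follow Anderson and Rinc\'on \cite{AR} in viewing a tropical ideal as a translation-invariant matroid on $\Z$. Our Toeplitz matrices are those of \cite{Sil}; see \cite{FGG} for their role in more variables. The factorization of a single Schur polynomial is treated by Dvornicich and Zannier \cite{DZ} and by Rajan \cite{Rajan}, and certain common zero loci by Fr\"oberg and Shapiro \cite{FS}. Our removal of one root at a time is related to Rajan's use of cofactor expansions.

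Katz and Payne \cite{KP} deduced Murphy's law for realization spaces of tropical fans from Mn\"ev's theorem. There the ambient dimension is unbounded. We know of no earlier universality theorem for matroid strata of points on a line. We use Lafforgue's theorem as an input. For the assertion on $K$-points in characteristic zero we also use theorems of Brownawell--Masser \cite{BM} and Amoroso--Masser--Zannier \cite{AMZ}.

\section{Matroid strata over the integers}
\subsection{Dependence loci and Toeplitz minors}
All intervals $[i,j]$ are sets of integers. We dehomogenize and write $f=\sum a_jt^j$, with $a_j=0$ for $j\notin[0,k]$. For a finite set $Z\subseteq\Z$ and $H\ge0$, let
\[T_f(Z,H)=(a_{n-j})_{n\in Z,\ 0\le j<H}.\]
The kernel of this matrix consists of the polynomials $\gamma$ of degree less than $H$ such that $\gamma f$ has no term with exponent in $Z$. If $U\subseteq[0,k+H-1]$ has $k$ elements and complement $Z$, the dependence scheme of $U$ is cut out by
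\begin{equation}\label{eq:JT}
\Delta_U=\det T_f(Z,H)=\pm a_0^{H-\lambda_1}s_\lambda .
\end{equation}
Here $U\mapsto\lambda$ is the usual bijection with partitions having at most $k$ rows and $H$ columns, and $s_\lambda$ is written as a form of degree $\lambda_1$ in the $a_j$. This is the main theorem of \cite{Sil}. It comes from the Jacobi--Trudi identity, and so holds over $\Z$.

A \textit{matroid stratum} is a nonempty scheme obtained from $(\P^1)^{[k]}=\P^k_\Z$ by setting some of the $\Delta_U$ to zero and inverting all the others. It is the spectrum of a localization of a finitely generated ring. Monomial factors of $f$ only shift the supports of its multiples, so we consider only strata on which $a_0a_k$ is invertible. If $f$ has coefficients in a ring $B$ and $a_0a_k\in B^\times$, then $B[t^{\pm1}]/(f)$ is free of rank $k$, and $\Delta_U$ is a unit times the determinant of $(t^n)_{n\in U}$.

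\subsection{The matroid of a Laurent polynomial}
The \textit{width} of a nonzero Laurent polynomial is the difference between its extreme exponents.

\begin{Def}
Let $f\in K[t^{\pm1}]$ have width $k\ge1$, where $K$ is a field. We write $M(f)$ for the rank-$k$ matroid on $\Z$ given by the vectors $t^n\in K[t^{\pm1}]/(f)$. For finite $U\subseteq\Z$, put
\[\nu(U)=|U|-\rk(U),\qquad \mu(U)=k-\rk(U).\]
We call $U$ \textit{singular} if $\nu(U)>0$ and $\mu(U)>0$.
\end{Def}

Thus $\nu(U)$ is the dimension of the space of multiples of $f$ supported on $U$, and the strata are the fibers of $f\mapsto M(f)$. The matroid $M(f)$ is invariant under translation. In positive characteristic it usually has a further symmetry.

\begin{lem}\label{lem:Frob}
In characteristic $p$, the polynomial $f$ is separable if and only if $p\cdot[0,k-1]$ is a basis of $M(f)$. In that case $\rk(pU)=\rk(U)$ for all $U$.
\end{lem}
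\begin{proof}
If the roots $z_i$ are distinct, then $\rk(U)$ is the rank of $(z_i^n)_{i,\,n\in U}$, which Frobenius preserves. If $(t-z)^2\mid f$, the powers of $t^p$ do not even span $\overline K[t]/(t-z)^2$.
\end{proof}

We will repeatedly send some of the roots to zero.

\begin{lem}\label{lem:Degen}
Let $\phi\in K[t]$ be monic of degree $d$, let $g_\epsilon\in K[\epsilon][t]$ be monic, and suppose $\phi(0)g_0(0)\ne0$. Put $f_\epsilon=\epsilon^d\phi(t/\epsilon)g_\epsilon$. Suppose that $U$ spans $M(\phi)$, and let $R\subseteq U$ be the basis of $M(\phi)$ chosen greedily from below. Then $\nu_{f_\epsilon}(U)\le\nu_{g_0}(U\setminus R)$.
\end{lem}
\begin{proof}
The multiples $P=\sum_{n\in U}P_nt^n$ of $f_\epsilon$ with $P_n\in K[\epsilon]_{(\epsilon)}$ form a saturated submodule of rank $\nu_{f_\epsilon}(U)$. Modulo $\epsilon$ they give a space of multiples of $g_0$ of that dimension. For $n'\in U\setminus R$, the monomial $t^{n'}$ is congruent modulo $\phi$ to a combination of the $t^n$ with $n\in R$ and $n<n'$. Since $\phi\mid P(\epsilon t)$, for each $n\in R$ the element $P_n\epsilon^n$ is a $K$-linear combination of the $P_{n'}\epsilon^{n'}$ with $n'>n$. Hence $\epsilon\mid P_n$.
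\end{proof}

We also note that \emph{all minors of a generic Toeplitz matrix $(a_{n-j})$ are nonzero}, in any characteristic. This follows by induction, because the variable of largest index occurs only once in a given submatrix.

\subsection{Intersections of finitely many Schur divisors}
The group $\Gm$ acts on $(\P^1)^{[k]}$ by scaling $t$, and it preserves every dependence scheme.

\begin{thm}\label{thm:ThreeColumns}
For every affine scheme $X$ of finite type over $\Z$, there are an integer $k$ and a finite set $\Lambda$ of partitions with at most three columns such that
\[\{a_0a_1\ne0\}\cap\bigcap_{\lambda\in\Lambda}V(s_\lambda)\cong\Gm\times X.\]
If $X$ is integral, then $\Gm\times X$ is an open subscheme of the closure of a matroid stratum.
\end{thm}
\begin{proof}
The chart $a_0a_1\ne0$ is the product of $\Gm$ with the slice $a_0=a_1=1$, so we work in the slice. Write $\langle Z\rangle=\det T_f(Z,|Z|)$. By \eqref{eq:JT}, we may impose any equation $\langle Z\rangle=0$ with $Z\subseteq[0,k]$ and $|Z|\le3$.

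We imitate von Staudt's constructions. Present $X$ by variables $x_a$ and equations of the forms $x_a=1$, $x_a+x_b=x_c$ and $x_ax_b=x_c$. Choose a word in the letters $0,1,x_1,x_2,\ldots$ that begins with $0$ and contains each ordered pair of letters consecutively. Number its positions $2,\ldots,l$, and let $k=2l+2$. The equations
\[\langle1,2\rangle=\langle3\rangle=\langle1,3,4\rangle=\langle5\rangle=0,\qquad \langle2,5,2i\rangle=0\quad(3\le i\le l+1)\]
say, in turn, that $a_2=1$, $a_3=0$, $a_4=-1$, $a_5=0$ and $a_{2i}=a_{2i-2}$. Put $\xi_i=-a_{2i+1}$ for $2\le i\le l$. Up to sign,
\[\langle2i+1\rangle=\xi_i,\qquad\langle1,2i+1\rangle=\xi_i-1,\qquad\langle2i+1,2j+1\rangle=\xi_i-\xi_j.\]
With these we force $\xi_2,\ldots,\xi_l$ to spell the word. What remains is the affine space with coordinates $x_a$.

When $H=3$ and $i\ge3$, row $2i+1$ is $-(\xi_i,1,\xi_{i-1})$, and row $6$ is $-(1,0,1)$. Up to sign, the rows $(1,0,1)$, $(x_c,1,x_a)$, $(x_b,1,0)$ have determinant $x_a+x_b-x_c$, and the rows $(0,1,0)$, $(1,1,x_a)$, $(x_b,1,x_c)$ have determinant $x_ax_b-x_c$. So we can impose all the equations of $X$. For the last statement, take the stratum containing the generic point.
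\end{proof}

\begin{rem}
Two columns do not suffice. Such Schur polynomials are monomials or binomials in the $a_j$, so the components of their complex zero sets are rational.
\end{rem}

\section{Sparse multiples of padded polynomials}\label{sec:Padded}
In this section $K$ is algebraically closed of characteristic $p\ge0$. If $p=0$, a ``power of $p$'' means $1$.

\subsection{Padding and truncation}
Fix a \textit{block} $a_0,\ldots,a_{b-1}\in K$, where $b\ge1$, and let the $a_j$ with $j\notin[0,b-1]$ be independent indeterminates. For $\alpha,\beta\ge2$, the \textit{padded polynomial of level $(\alpha,\beta)$} is
\[f_{\alpha,\beta}=\sum_{j=-\alpha}^{\beta+b-1}a_jt^j.\]
When we consider a set ``at level $(\alpha,\beta)$,'' we compute its rank, $\nu$ and $\mu$ in $M(f_{\alpha,\beta})$. All constants below depend on the block only through $b$, and do not depend on $K$. Each statement has a mirror image under $t\mapsto1/t$.

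Let $a$ be the top coefficient of $f_{\alpha,\beta}$. Since $f_{\alpha,\beta}$ is linear in $a$, and $a$ multiplies a power of $t$, it is irreducible. It is separable, as it has two consecutive terms. The $a$-adic Newton polygon and the transitivity of the Galois group give:
\begin{equation}\label{eq:Val}
\parbox{0.85\textwidth}{For each root $z$ of $f_{\alpha,\beta}$, some extension of the $a$-adic valuation takes the value $-1$ at $z$ and the value $0$ at all other roots.}
\end{equation}
In particular, no ratio of distinct roots is a root of unity.

\begin{lem}\label{lem:Moves}
Let $U=\{n_1<n_2<\cdots\}$ be singular at level $(\alpha,\beta)$.
\begin{enumerate}
\item If $\alpha\ge3$, passing to $U\setminus\{n_1\}$ at level $(\alpha-1,\beta)$ decreases neither $\nu$ nor $\mu$.
\item Suppose that $\alpha\ge4$ and that $n_2-n_1$ does not divide all differences of elements of $U$. Then there is a singular set $V$ at level $(\alpha-2,\beta)$ such that either $\nu(V)>\nu(U)$, or else $V\subseteq U\setminus\{n_1,n_2\}$, $\nu(V)\ge\nu(U)$ and $\mu(V)>\mu(U)$.
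\end{enumerate}
\end{lem}
\begin{proof}
Given $\phi$ and $R$ as in Lemma \ref{lem:Degen}, we can specialize the lowest $d$ coefficients of $t^\alpha f_{\alpha,\beta}$ to make it divisible by $\epsilon^d\phi(t/\epsilon)$. At $\epsilon=0$ the quotient is $t^{\alpha-d}f_{\alpha-d,\beta}$. Specializing does not decrease $\nu$. So passing to $U\setminus R$ at level $(\alpha-d,\beta)$ does not decrease $\nu$, and it preserves $\nu-\mu$. Taking $\phi=t-1$ proves (1).

For (2), Lemma \ref{lem:Frob} lets us assume, when $p>0$, that $U$ is not contained in one class modulo $p$. If $p\mid n_2-n_1$, take $\phi=(t-1)^2$. Otherwise take $\phi=(t-1)(t-\zeta)$, with $\zeta$ of order $n_2-n_1$. In both cases $U$ spans $M(\phi)$, and $R=\{n_1,n_j\}$ for some $j\ge3$.

Let $W=U\setminus\{n_1\}$ and $\rho=\rk(U)-2$. At level $(\alpha-2,\beta)$, the set $W\setminus\{n_j\}$ has rank at most $\rho$. By (1), so does $W\setminus\{n_2\}$. Submodularity gives
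\[\rk(W)+\rk(W\setminus\{n_2,n_j\})\le2\rho.\]
If $\rk(W)\le\rho$, take $V=W$. Otherwise take $V=W\setminus\{n_2,n_j\}$.
\end{proof}

For $\alpha'\le\alpha$ and $\beta'\le\beta$, the \textit{truncation} $U_{\alpha',\beta'}$ is obtained by deleting the lowest $\alpha-\alpha'$ and the highest $\beta-\beta'$ elements of $U$. We always consider it at level $(\alpha',\beta')$. By Lemma \ref{lem:Moves}(1), truncating a singular set decreases neither $\nu$ nor $\mu$.

\begin{lem}\label{lem:Bound}
There is a constant $c$ such that $\nu(U),\mu(U)\le c$ for every singular set $U$ at every level.
\end{lem}
\begin{proof}
By truncation we may work at level $(2,2)$, where $k=b+3$. Let $Q=2k!+1$ and $c=Q^{2k}$. It suffices to show that every set $U$ with $|U|>c$ spans.

Cut the real convex hull of $U$ into $Q$ equal pieces, and keep a piece containing the most elements. One endpoint of $U$ is at distance at least $k!$ times the length of that piece from it. Record this endpoint, and repeat with the elements that were kept. After $2k$ steps, $k$ of the recorded points were endpoints on the same side, say the right. After a translation, $U$ therefore contains $0=n_1<\cdots<n_k$ with $n_j>k!\,n_{j-1}$.

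Let $z_1,\ldots,z_k$ be the roots, and let $D_j=\det(z_i^{n_l})_{i,l\le j}$. We show by induction that $D_j\ne0$. Let $v$ be the valuation \eqref{eq:Val} for $z_j$. The roots are integral over $F_0[1/a]$, where $F_0$ is generated over $K$ by the coefficients other than $a$. Hence the norm of $D_{j-1}$ from the splitting field is a nonzero polynomial in $1/a$, and has valuation at most $0$. Each conjugate of $D_{j-1}$ has valuation at least $-n_{j-1}$. It follows that $v(D_{j-1})\le(k!-1)n_{j-1}$. Now expand $D_j$ along the row of $z_j$. The term $z_j^{n_j}D_{j-1}$ has valuation less than $-n_{j-1}$, while all other terms have valuation at least $-n_{j-1}$.
\end{proof}

\subsection{Stable sets}
\begin{Def}
Let $U$ be singular at level $(A,A)$, and let $2\le\alpha<A$. A singular set $V$ at level $(\alpha,\alpha)$ \textit{improves} $U$ if either $\nu(V)>\nu(U)$, or else $V\subseteq U_{\alpha,\alpha}$, $\nu(V)=\nu(U)$ and $\mu(V)>\mu(U)$. If there is no such $V$, we call $U$ \textit{$\alpha$-stable}.
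\end{Def}

Write $T(Z,H)=(a_{n-j})_{n\in Z,\,0\le j<H}$ for the matrix formed from the whole doubly infinite sequence $(a_j)$. The next result says that the matrix of a stable set does not reach the ends of the polynomial.

\begin{prop}\label{prop:Stable}
For each $\alpha\ge2$ there is $A=A(\alpha)>\alpha$ such that every $\alpha$-stable set at level $(A,A)$ has the form
\[U=s+q\cdot\bigl([-A,A+b+H-2]\setminus Z\bigr),\]
where $q$ is a power of $p$, the set $Z$ lies in the displayed interval, and $T_{f_{A,A}}(Z,H)=T(Z,H)$. The kernel and cokernel of $T(Z,H)$ have dimensions $\nu(U)$ and $\mu(U)$.
\end{prop}
\begin{proof}
Put $\alpha_1=\alpha+4c+3b$, $k=2\alpha_1+b-1$, $d=k(k+3)$ and $A=\alpha_1+d$.

\medskip
\noindent\textbf{Step 0.} By stability, all truncations $U_{\alpha',\beta'}$ with $\alpha',\beta'\ge\alpha$ have the same $\nu$ and $\mu$. If $\alpha',\beta'\ge\alpha+2$, then the first and the last gap of $U_{\alpha',\beta'}$ each divide all its differences, since otherwise Lemma \ref{lem:Moves}(2) and truncation would improve $U$. So these two gaps are equal. Varying $\alpha'$ and $\beta'$, we see that the lowest $A-\alpha$ and the highest $A-\alpha$ elements of $U$ form progressions with a common step $q$, and that $U$ lies in one class modulo $q$.

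Only these facts are used below. By Lemma \ref{lem:Frob} we may therefore assume that $q$ is invertible in $K$. We must show that $q=1$, and bound the diameter of $U$.

Let $f=t^{\alpha_1}f_{\alpha_1,\alpha_1}$, a polynomial of degree $k$, and let $F$ be generated over $K$ by its coefficients. The block now occupies the positions $J=[\alpha_1,\alpha_1+b-1]$. After a translation, $U_{\alpha_1,\alpha_1}=qV$, where $V=[0,N]\setminus Z$ and $Z\subseteq[1,N-1]$. Then $U_{\alpha_1,A}=q([0,N+d]\setminus Z)$. Put $H=N-k+1$.

\medskip
\noindent\textbf{Step 1.} For a polynomial $g$, define $g^{[q]}$ by $g^{[q]}(t^q)=\prod_{\zeta^q=1}g(\zeta t)$. If $g$ is padded, \eqref{eq:Val} shows that $g^{[q]}$ is irreducible, and that $g\mid P(t^q)$ if and only if $g^{[q]}\mid P$.

Consider the matrix $T_{g^{[q]}}(Z,H)$ as $g$ ranges over the affine space of polynomials of degree at most $k+d$ with the given block in the positions $J$. Its kernel has dimension $\nu(U_{\alpha_1,A})$ at the generic point, and $\nu(U_{\alpha_1,\alpha_1})$ at $f$. These are equal, so its rank is constant near $f$. Consequently every derivative of the matrix at $f$ maps its kernel into its image.

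Let $h=f^{[q]}$. Choose a circuit $C\subseteq V$ of $M(h)$ and a multiple $P=\gamma h$ with support $C$. Since $qC$ and $qV$ are singular, we have $|C|\le k$, and Lemma \ref{lem:Bound} gives $|V\setminus C|\le2c$. The set $V$ begins and ends with at least $4c+2$ consecutive integers. Hence $\min C\le2c$, $\max C\ge N-2c$, and $C$ contains two consecutive integers $n,n+1$. It follows that $h\nmid\gamma$: otherwise $tP'-nP$ would be a nonzero multiple of $h$ with smaller support.

Choose a nonzero vector $\ell$ in the left kernel of $T_h(Z,H)$, which has dimension $\mu(U)$. Regard $\ell$ as a functional on $F[t]$ with $\ell(t^n)=0$ for $n\notin Z$. On polynomials of degree at most $N$, it agrees with a nonzero functional $\bar\ell$ on the field $F[t]/(h)$. The differential $D$ of $g\mapsto g^{[q]}$ at $f$ is given by
\[(D\delta)(t^q)=h(t^q)\sum_{\zeta^q=1}\frac{\delta(\zeta t)}{f(\zeta t)}.\]
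Put $\Theta(\delta)=\ell(\gamma\cdot D\delta)$. The constancy of the rank gives
\begin{equation}\label{eq:Theta}
\Theta(t^j)=0\qquad\text{for }j\in[0,k+d]\setminus J.
\end{equation}

\medskip
\noindent\textbf{Step 2.} We show that $q=1$. The polynomials $f(\zeta t)$ are pairwise coprime, so $D\delta=0$ implies $f\mid\delta$. Since $Df=qh\ne0$, the map $D$ is an automorphism of the space of polynomials of degree at most $k$. On this space $\Theta(\delta)=\bar\ell(\gamma\cdot D\delta)$, which is not identically zero because $h\nmid\gamma$. By \eqref{eq:Theta}, the vector $(\Theta(t^j))_{j\in J}$ is nonzero.

Suppose $q>1$, and choose $b$ integers $i\in[b,3b-1]$ that are not divisible by $q$. For each of them $D(t^if)=0$, so \eqref{eq:Theta} gives
\[\sum_{j\in J}\Theta(t^j)\,a_{j-\alpha_1-i}=0.\]
All indices here lie in $[-\alpha_1,-1]$, so the determinant of this system is a minor of a generic Toeplitz matrix. This is a contradiction.

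\medskip
\noindent\textbf{Step 3.} Now $h=f$ and $D$ is the identity. By \eqref{eq:Theta}, for $k<j\le d$ we have
\[0=\ell(t^jP)=\bar\ell(t^jP_{\le N-j}),\]
where $P_{\le N-j}$ is the sum of the terms of $P$ of degree at most $N-j$. As $j$ runs through $[k+1,k(k+2)]$, this partial sum changes at most $k$ times. It therefore has a constant value $P^-$ for $k$ consecutive values of $j$. The corresponding $t^j$ form a basis of the field $F[t]/(f)$, so $f\mid P^-$. But $P^-\ne P$, because $\max C\ge N-2c\ge N-k$. Since $C$ is a circuit, $P^-=0$. Thus $N-k(k+2)<\min C\le2c$, and so $N<d$.

In our present indexing, $U=[-d,N+d]\setminus Z$, and the polynomial of level $(A,A)$ has exponents $[-d,k+d]$. This range contains every $n-j$ with $n\in Z$ and $0\le j<H$. Shifting the indices back gives the proposition.
\end{proof}

\subsection{The block of a point configuration}\label{sec:Config}
Let $\mathsf N$ be a simple rank-$3$ matroid on $[1,r]$. A \textit{line} of $\mathsf N$ will mean a rank-$2$ flat with at least three elements. Let $w_1,\ldots,w_r$ be vectors realizing $\mathsf N$ over some field, and let $G$ be a $3\times3$ matrix of indeterminates. Fix $\sigma>(10r+6)^2+2$, and put $\pi_i=2+(i-1)\sigma$ and $b=\pi_r+1$. We define a block by
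\[(a_{\pi_i},a_{\pi_i-1},a_{\pi_i-2})=Gw_i,\]
its other entries being further indeterminates. We take $K$ large enough to contain all these entries. The intervals $[\pi_i-2,\pi_i]$ are called \textit{windows}, and the $a_j$ outside the windows are called \textit{free}.

The six entries of any two windows are algebraically independent. Hence:
\begin{equation}\label{eq:TwoWindows}
\text{a minor of $(a_{n-j})$ whose entries meet at most two windows is nonzero.}
\end{equation}
For a line $L$, let $\gamma_L$ be a nonzero polynomial of degree at most $2$ whose coefficient vector is orthogonal to $Gw_i$ for all $i\in L$. Its three coefficients are nonzero, and can be taken not to involve free entries. So the support of $\gamma_Lf_{\alpha,\beta}$ is exactly
\[C_L=[-\alpha,\beta+b+1]\setminus\{\pi_i:i\in L\}.\]
Up to scalars this is the only multiple supported on $C_L$, so $C_L$ is a circuit. By Lemma \ref{lem:Frob}, so is $s+qC_L$ for any $s\in\Z$ and any power $q$ of $p$. We call these circuits \textit{standard}.

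\begin{lem}\label{lem:Toeplitz}
If $T(Z,H)$ has nonzero kernel and nonzero cokernel, then its kernel is spanned by $t^s\gamma_L$ for some $s$ and some line $L$.
\end{lem}
\begin{proof}
Put $H_1=5r+3$. In the first two steps we assume $|Z|=H$.

\medskip
\noindent\textbf{Step 1.} \emph{If $H\le2H_1$, every nonzero kernel vector $\gamma$ has width at most $2$. The same holds after setting $G=0$.}

Let $\ell=\sum_{n\in Z}\ell_nt^n$ be a nonzero left kernel vector. Differentiate $T(Z,H)\gamma=0$ with respect to a free $a_i$, and apply $\ell$. This shows that $t^i$ does not occur in $\ell(t)\gamma(1/t)$, so this product is supported in the windows. Let $\ell_1$ be the part of $\ell$ before the first gap of size at least $H$ in its support, or all of $\ell$ if there is no such gap. Then $\ell_1(t)\gamma(1/t)$ has width less than $H^2$, and its terms are terms of $\ell(t)\gamma(1/t)$. By the choice of $\sigma$, it is supported in one window. Hence $\gamma$ has width at most $2$.

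\medskip
\noindent\textbf{Step 2.} \emph{If $H\ge H_1$, then $\det T(Z,H)\ne0$.}

We may set $G=0$. Suppose $H\le2H_1$. If the determinant vanishes, then three consecutive columns are dependent by Step 1. At most $5r$ rows meet a window in these columns. Three other rows give a nonzero minor, a contradiction.

For $H>2H_1$ we use induction. Let $Z'$ consist of the $H_1$ largest elements of $Z$, and let $n_0=\min Z'$. Give $a_i$ the weight $(i-n_0+H_1)^+$, where $\xi^+=\max(\xi,0)$. The weight of the $(n,j)$ entry is at most $(n-n_0+\frac12)^++(H_1-j-\frac12)^+$. Equality holds exactly on the blocks $Z'\times[0,H_1-1]$ and $(Z\setminus Z')\times[H_1,H-1]$. So the top-weight part of the determinant is, up to sign, the product of the determinants of these blocks, and is nonzero.

\medskip
\noindent\textbf{Step 3.} Suppose $|Z|\ge H$, and let $\gamma\ne0$ lie in the kernel. By Steps 1 and 2, applied to any $H$ rows, $\gamma$ has width at most $2$. By \eqref{eq:TwoWindows}, its width is exactly $2$. As this holds for every $\gamma$, the kernel has dimension one.

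All $3\times3$ minors vanish in the three consecutive columns spanned by the support of $\gamma$. By \eqref{eq:TwoWindows}, any three rows meet three different windows in these columns. If one of these rows had a free entry there, that entry would occur only once in the minor, with nonzero cofactor by \eqref{eq:TwoWindows}. So in these columns every row is one of the $Gw_i$. These vectors are orthogonal to $\gamma$, and hence $\gamma$ is proportional to some $t^s\gamma_L$.

Finally, suppose $|Z|<H$. The rows are dependent, so adding $H-|Z|$ rows with only free entries gives a singular square matrix. This contradicts the previous paragraph.
\end{proof}

\begin{prop}\label{prop:Padded}
There is a constant $\alpha^*$ such that for $\alpha,\beta\ge\alpha^*$, a set of size $k=\alpha+\beta+b-1$ is dependent at level $(\alpha,\beta)$ if and only if it contains a standard circuit.
\end{prop}
\begin{proof}
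Let $A^*$ be the $c^2$-fold iterate of the function $A$ of Proposition \ref{prop:Stable}. Let $\alpha_0\ge2$, and let $U$ be singular at a level with $\alpha,\beta\ge A^*(\alpha_0)$. Truncate $U$ to level $(A^*(\alpha_0),A^*(\alpha_0))$. Then descend through the iterates of $A$, replacing the current set by an improvement as long as one exists. Each improvement increases $(\nu,\mu)\in[1,c]^2$ lexicographically. So we reach a stable set $V$ at a level above $\alpha_0$. By Proposition \ref{prop:Stable} and Lemma \ref{lem:Toeplitz}, $\nu(V)=1$ and $V$ contains a standard circuit. Since $\nu$ never decreased, $\nu(U)=1$, and $V$ is contained in the truncation of $U$ to its level.

Taking $\alpha_0=2$, we find that at levels with $\alpha,\beta\ge A^*(2)$ all singular sets have $\nu=1$. They are therefore flats, since adding an element of the closure would give a singular set with $\nu=2$.

Now take $\alpha_0=A^*(2)$ and $\alpha^*=A^*(\alpha_0)$. A dependent $k$-set $U$ is singular, so some truncation $U_{\alpha',\beta'}$ with $\alpha',\beta'\ge\alpha_0$ contains a standard circuit. Adding one element at the bottom turns this into a standard circuit of level $(\alpha'+1,\beta')$. If $\alpha'<\alpha$, the flat $U_{\alpha'+1,\beta'}$ contains all the other elements of the new circuit, and so contains this one too. The same applies at the top. By induction, $U$ contains a standard circuit.
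\end{proof}

\section{Universality of the matroid stratification}
\subsection{The stratum of a rank-three matroid}
The matroid in Proposition \ref{prop:Padded} depends on the characteristic, through the circuits $s+qC_L$ with $q>1$. To remove this dependence we require $f$ to have a factor $t^m-u$.

Assume that $\mathsf N$ has a line. Fix $m>2r$, and choose $\sigma>5m$ in Section \ref{sec:Config}. Put $\alpha=\alpha^*+10m$ and $k=2\alpha+b-1$. We shift all indices by $\alpha$, so that polynomials have exponents $[0,k]$. Now $\pi_i\in[10m,k-10m]$, and $C_L=[0,k+2]\setminus\{\pi_i:i\in L\}$.

Let $\cR$ be the scheme of $3\times r$ matrices realizing $\mathsf N$: minors of bases are inverted, and the other maximal minors are set to zero. Let $\cY$ be the scheme of pairs $(u,f)$ such that $u$ is a unit, $f$ is monic of degree $k$, $t^m-u$ divides $f$, and the windows of $f$ are the columns of a point of $\cR$. The divisibility condition says that
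\begin{equation}\label{eq:Param}
f=\sum_{j=m}^ka_j\bigl(t^j-u^{\lfloor j/m\rfloor}t^{j\bmod m}\bigr).
\end{equation}
Therefore $\cY\cong\cR\times\Gm\times\A^{k-m-3r}$. Call a $k$-set $U\subseteq\Z$ \textit{good} if it meets every class modulo $m$ and contains no translate of any $C_L$.

\begin{lem}\label{lem:Good}
If $U$ is not good, then the determinant of $(t^n)_{n\in U}$ vanishes on the scheme $\cY$. Conversely, let $W$ be a point of $\cR$ over a field whose characteristic is zero or divides $m$. Let $(u,f)$ be the generic point of the preimage in $\cY$ of the orbit $\GL_3\cdot W$. Then every good set is a basis of $M(f)$.
\end{lem}
\begin{proof}
If $U$ misses the class of $j\in[0,m-1]$, then the $t^n$ with $n\in U$ are killed by a surjective functional, namely the coefficient of $t^j$ modulo $t^m-u$. If $U$ contains a translate of $C_L$, let $\gamma_L$ be the cross product of two windows in $L$. It is unimodular, so $\gamma_Lf$ gives a unimodular relation among these $t^n$. In both cases the determinant is zero.

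For the converse, suppose that $U$ is a dependent $k$-set meeting every class. Let $R$ consist of the least element of $U$ in each class. Apply Lemma \ref{lem:Degen} to \eqref{eq:Param}, with $u=\epsilon^m$ and $\phi=t^m-1$. It shows that $U\setminus R$ is dependent at level $(\alpha-m,\alpha)$. We may equally solve the divisibility condition for the highest $m$ coefficients and use the mirror image of the lemma. By Proposition \ref{prop:Padded},
\[U\setminus R\supseteq s+q\bigl(C_L\cap[m,k+2]\bigr),\qquad U\supseteq s'+q'\bigl(C_{L'}\cap[0,k+2-m]\bigr)\]
for some lines $L,L'$ and some powers $q,q'$ of $p$.

Each set on the right has at least $k-2m$ elements, so they have at least $k-4m>k/2+2$ elements in common. This forces $q=q'$, and then $s'=s+qj$ with $|j|\le5m$. By counting, at least three $i\in L$ satisfy $s+q\pi_i\notin U\setminus R$. Such an element is not in $R$ either, because $s+q(\pi_i-m)\in U$. So $\pi_i-j=\pi_{i'}$ for some $i'\in L'$. Since $\sigma>5m$, we get $j=0$ and $i=i'$. Hence $L=L'$ and $U\supseteq s+qC_L$.

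The set $U$ has only $|L|-3<m/2$ further elements. If $q>1$, then $p\mid m$, so $s+qC_L$ meets at most $m/2$ classes and $U$ misses a class. Thus $q=1$, and $U$ is not good.
\end{proof}

\begin{prop}\label{prop:Stratum}
Suppose that $\cR$ has a point whose characteristic is zero or divides $m$. Let $\cS$ be the stratum whose bases are the good sets. Then $(u,f)\mapsto f$ identifies $\cS$ with the localization of $\cY$ at $a_0$ and at the determinants of all good sets. Moreover, $\cS$ has no point of prime characteristic $p\nmid m$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:Good}, the stratum exists and the localization maps to it. Conversely, let $f\in\cS(B)$ for a ring $B$, normalized to be monic. Up to sign, the determinant of the windows $i,j,l$ is $\Delta_U$ for $U=[0,k+2]\setminus\{\pi_i,\pi_j,\pi_l\}$. This $U$ is good exactly when $\{i,j,l\}$ is a basis of $\mathsf N$. So the windows define a point of $\cR(B)$.

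It remains to show that $t^m-u$ divides $f$ for exactly one $u\in B^\times$. Choose a $(k-1)$-set $U_0$ that meets exactly the nonzero classes modulo $m$. Then $U_0\cup\{0\}$ is good, and so indexes a basis of $B[t^{\pm1}]/(f)$. Let $\ell$ be the coordinate functional of $t^0$ in this basis. For $m\nmid n$ we have $\ell(t^n)=0$, since either $n\in U_0$ or $U_0\cup\{n\}$ is a $k$-set that is not good. Hence $\ell(t^m\,\cdot\,)=u\ell$, where $u=\ell(t^m)$. This $u$ is a unit because $t$ is. The equations $\ell(t^{-j}f)=0$ for $0\le j<m$ now say that $t^m-u$ divides $f$. If also $t^m-u'$ divides $f$, then the constant coefficient modulo $t^m-u'$ agrees with $\ell$ on our basis. Evaluating at $t^m$ gives $u'=u$.

Finally, let $p\nmid m$, and let $U$ be as in the first paragraph, with $i,j,l$ on a line. Both $p\cdot[0,k-1]$ and $pU$ meet every class and contain no two consecutive integers, so both are good. But $U$ is not good. By Lemma \ref{lem:Frob}, $\cS$ has no point of characteristic $p$.
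\end{proof}

\subsection{Rational points}
Over a countable field, countably many hypersurfaces can contain all rational points of an affine space. The next lemma excludes this for our determinants. In positive characteristic we adapt the descent by $p$th roots used for unit equations by Derksen and Masser \cite{DM}.

\begin{lem}\label{lem:Specialize}
Let $K_0$ be $\Q$ or $\F_p(\theta)$. Let $F$ be a finite separable extension of $K_0(y_1,\ldots,y_e)$, let $\Gamma\subseteq F^\times$ be finitely generated, and let $\rho\ge1$. If $K_0=\Q$, assume that the algebraic numbers in $\Gamma$ are roots of unity. Then for a Zariski-dense set of $y\in K_0^e$, there is a specialization above $y$, defined on $\Gamma$, that kills no nonzero sum of at most $\rho$ elements of $\Gamma$.
\end{lem}
\begin{proof}
Let $\kappa$ be the algebraic closure of the prime field, and replace $F$ by $F\kappa$.

\medskip
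\noindent\textbf{Characteristic zero.} We use two results on a smooth projective curve $C$ of genus $g$ over $\overline\Q$.
\begin{itemize}
\item Suppose $1+\gamma_2+\cdots+\gamma_j=0$ with no vanishing proper subsum, and all zeros and poles of the $\gamma_i$ lie in a finite set $S$. Then $\deg\gamma_i\le\binom j2(|S|+2g)$ \cite{BM}.
\item Suppose the constants in a finitely generated group of functions on $C$ are roots of unity. Then the points at which some nonzero sum of $j$ of its elements vanishes have bounded height. This is \cite[Theorem 1.2]{AMZ} for the variety $x_1+\cdots+x_j=0$.
\end{itemize}
Normalize $\P^e$ in $F$. Only finitely many prime divisors occur in the divisors of elements of $\Gamma$. By Bertini's theorem, the preimage $C$ of a general line is a smooth irreducible curve of fixed genus. It meets each of these divisors transversally in a fixed positive number of points, and avoids their pairwise intersections. In particular, nonconstant elements of $\Gamma$ remain nonconstant on $C$. Also, the elements whose degree on $C$ is below a given bound lie in a finite set that does not depend on the line.

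By the first result, every minimal vanishing sum on $C$ with at most $\rho$ terms is an element of $\Gamma$ times a sum from a fixed finite list. Choose a general line over $\Q$ such that no nonzero sum in this list vanishes on $C$. Then no nonzero sum of at most $\rho$ elements vanishes on $C$. By the second result, all but finitely many rational points of the line have the required property.

\medskip
\noindent\textbf{Characteristic $p$.} Choose an affine variety $V$ over $\kappa$ with function field $F$, finite and \'etale over an open subset of $(\theta,y)$-space, on which $\Gamma$ consists of units. The units of $V$ modulo $\kappa^\times$ form a free abelian group of finite rank.

Let $D_j$ denote the Hasse derivatives with respect to $\theta$ on $K_0^{\mathrm{sep}}$. We say that a property holds for \emph{general} $y\in K_0^e$ if it holds whenever a certain nonzero polynomial in $\theta$ and finitely many $D_jy_i$, $j\ge0$, does not vanish. Such $y$ exist and are Zariski dense. Indeed, if $q$ is a power of $p$ and $y=\sum_{j<q}\theta^js_j^q$ with $s_j\in K_0^e$, then $(D_jy)_{j<q}$ is an invertible linear function of the $s_j^q$, whose coordinates range over an infinite field. Below, $P\in V(K_0^{\mathrm{sep}})$ is any point above $(\theta,y)$.

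\medskip
\noindent\emph{Claim. For each power $q$ of $p$ there is a larger power $q'$ such that, for general $y$, any units $\gamma_1,\ldots,\gamma_\delta$ with $\delta\le\rho$ that are independent over $F^q$ have values at $P$ that are independent over $(K_0^{\mathrm{sep}})^{q'}$.}

\medskip
Taylor expansion in $(\theta,y)$ identifies $F\otimes_{F^q}F$ with $F[\eta_0,\ldots,\eta_e]/(\eta_0^q,\ldots,\eta_e^q)$. So the Taylor series of the $\gamma_i$ are independent over $F$ modulo terms of degree at least $n=(e+1)q$. Substitute $\eta_i=\tau^{n'+n^i}$, with $n'$ large in terms of $n$ and $e$. The monomials of degree less than $n$ receive distinct exponents, smaller than those of all other monomials. Hence the resulting series are independent modulo $\tau^{q'}$, for a power $q'>q$ of $p$ depending only on $q$ and $e$.

The same then holds for the generic arc $\eta(\tau)$ through the origin and, after reparametrizing, for the generic arc with $\eta_0=\tau$. So some maximal minor of the coefficient matrix of the series $\gamma_i(\eta(\tau))/\gamma_i$ modulo $\tau^{q'}$ is a nonzero polynomial in the coefficients of this arc. The matrix depends only on the classes of the $\gamma_i$ modulo $q'$th powers of units, so there are finitely many minors to consider. Taking norms, we see that for general $y$ none of them vanishes at $P$ on the arc $\eta_i=\sum_{j\ge1}D_jy_i\,\tau^j$ $(1\le i\le e)$. By the chain rule, the matrix then equals $\bigl(D_j(\gamma_i(P))/\gamma_i(P)\bigr)_{i,\,j<q'}$. These $D_j$ are linear over $q'$th powers, which proves the claim.

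\medskip
We now show by induction on $\rho$, for all $V$ at once, that for general $y$ every sum of at most $\rho$ units that vanishes at $P$ is zero. This is clear if the terms $\gamma_j$ have constant ratios, and in particular if $\rho=1$. Otherwise divide by $\gamma_1$ and extract $p$th roots for as long as possible. We may thus assume that the span of the $\gamma_j$ over $F^p$ has dimension at least $2$.

Along the sequence $p,p',p'',\ldots$ given by the claim, the dimension of their span over $F^q$ is nondecreasing and at most $\rho$. So for one of the first $\rho$ terms $q$, it takes the same value $\delta\ge2$ at $q$ and at $q'$. Renumber so that $\gamma_1,\ldots,\gamma_\delta$ are independent over $F^q$. Then $\gamma_j=\sum_{i\le\delta}\phi_{ij}^{q'}\gamma_i$ for unique $\phi_{ij}\in F$, and
\[\sum_j\gamma_j=\sum_{i\le\delta}\gamma_i\Bigl(\sum_j\phi_{ij}\Bigr)^{q'}.\]
Up to units, the $\phi_{ij}$ depend only on the classes of the $\gamma_j$ modulo $q'$th powers of units. Hence all nonzero $\phi_{ij}$ that can arise are units on a single smaller variety $V'\subseteq V$. By the claim, each inner sum vanishes at $P$. It has at most $\rho-\delta+1<\rho$ nonzero terms, so it is zero by the induction hypothesis for $V'$.
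\end{proof}

\begin{cor}\label{cor:Points}
Let $K$ be a field that is not algebraic over a finite field, and whose characteristic is zero or divides $m$. For each $W\in\cR(K)$, there is a point of $\cS(K)$ whose window matrix lies in $\GL_3(K)\cdot W$.
\end{cor}
\begin{proof}
We may assume that $K$ is finitely generated. Let $K_0$ be $\Q$, or $\F_p(\theta)$ with $\theta$ in a separating transcendence basis of $K$. Let $y$ consist of $u$, the entries of $G$, and the free $a_j$ with $m\le j<k$. With window matrix $GW$, formula \eqref{eq:Param} defines $f$ in terms of $y$. We seek values of $y$ in $K_0$ at which $u$, $a_0$, $\det G$ and all good determinants are nonzero. Since $K/K_0$ is separably generated, $W$ specializes to a point of $\cR(K_0^{\mathrm{sep}})$. Values that work for the specialization also work for $W$. So we may assume that $K/K_0$ is finite and separable.

Let $h=f/(t^m-u)$. The variable $a_m$ enters $h$ only as a summand of its constant term, and the linear term of $h$ is nonzero. As in \eqref{eq:Val}, $h$ is irreducible and separable, and each root $z_i$ has a valuation that is nonzero at $z_i$ and zero at the other roots, at $u$, and on constants. Thus $u$ and the $z_i$ are multiplicatively independent modulo constants. Let $\Gamma$ be generated by these elements and $-1$.

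For a good set $U$, consider the determinant of the vectors $\bigl(t^n\bmod(t^m-u),\,z_1^n,\ldots,z_{k-m}^n\bigr)$, $n\in U$. It is a sum of at most $k!$ elements of $\Gamma$. It is nonzero by Lemma \ref{lem:Good} and the Chinese remainder theorem. If it stays nonzero under a specialization, then $U$ stays a basis. Now apply Lemma \ref{lem:Specialize} with $\rho=k!$.
\end{proof}

\subsection{The universality theorem}
We recall Lafforgue's form of Mn\"ev's theorem \cite[Th\'eor\`eme I.14]{Laf}. For every affine scheme $X$ of finite type over $\Z$, there is a rank-$3$ matroid whose scheme of point configurations in $\P^2$ has a free $\PGL_3$-action, with quotient an open subscheme of some $X\times\A^{e_0}$ that surjects onto $X$.

\begin{thm}\label{thm:Main}
Let $X$ be an affine scheme of finite type over $\Z$, and let $\Sigma$ be a finite set of primes with $X_\Sigma\ne\emptyset$. Then some matroid stratum $\cS$ of some $(\P^1)^{[k]}$ is isomorphic to a countable intersection of open subschemes of $X\times\A^e$, for some $e$, whose image in $X$ is $X_\Sigma$. Moreover, $\cS(K)\to X_\Sigma(K)$ is surjective for every field $K$ that is not algebraic over a finite field.
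\end{thm}
\begin{proof}
If $\Sigma=\emptyset$, replace $(X,\Sigma)$ by $(X[1/2],\{2\})$. Let $\mathsf N$ be Lafforgue's matroid for $X$. We make it simple by deleting repeated points. If it has no line, we add a general point on the line through two of its points, which increases $e_0$ by one. Since the action is free, $\mathsf N$ is connected. Normalize the columns of one basis to the identity matrix, and the entries along a spanning tree of the graph of remaining nonzero entries to $1$. This identifies $\cR$ with the product of $\GL_3\times\Gm^{r-1}$ and Lafforgue's quotient. So $\cR$ is open in the product of $X$ with an affine space, and $\cR\to X$ is $\GL_3$-invariant and surjective on points over infinite fields.

Choose $m>2r$ whose set of prime divisors is $\Sigma$. Then $\cY$ is open in some $X\times\A^e$. By Proposition \ref{prop:Stratum}, $\cS$ is a countable intersection of open subschemes of $\cY$, and it maps into $X_\Sigma$. It maps onto $X_\Sigma$ by Lemma \ref{lem:Good}. The assertion about $K$-points is Corollary \ref{cor:Points}.
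\end{proof}

\begin{cor}
Every singularity type of finite type over $\Z$ occurs on a matroid stratum of some $(\P^1)^{[k]}$.
\end{cor}
\begin{proof}
Given $x\in X$, choose $\Sigma$ with $x\in X_\Sigma$. At a point of $\cS$ above $x$, the local ring of $\cS$ is that of $X\times\A^e$.
\end{proof}

\section{Applications to characteristic sets}
The \textit{characteristic set} $\chi(\cS)$ of a stratum is the set of characteristics of its residue fields. A \textit{torsion coset} in $(\C^*)^k$ is a translate of a subtorus by a point of finite order. Let $\widetilde\cS\subseteq(\C^*)^k$ be the set of $z$ such that $\prod_i(t-z_i)\in\cS(\C)$.

\begin{thm}\label{thm:Rigidity}
If $\chi(\cS)$ is infinite, then it contains $0$ and all but finitely many primes, and the Zariski closure of $\widetilde\cS$ is a finite union of torsion cosets.
\end{thm}
\begin{proof}
Let $M=M(f)$, where $f$ is a point of $\cS$ over some field. Suppose that the prime $p$ differs from the characteristic of that field, and that no ratio of roots of $f$ has order $p$. Then $t^p$ generates the algebra of polynomials modulo $f$, so $p\cdot[0,k-1]$ is a basis of $M$. This excludes only finitely many $p$. Let $\Pi$ be the infinite set of remaining primes in $\chi(\cS)$. By Lemma \ref{lem:Frob}, for each $p\in\Pi$ the matroid $M$ has a separable realization in characteristic $p$, and so is invariant under $U\mapsto pU$. An ultraproduct of these realizations is a separable realization in characteristic zero. Its coefficients generate a field that embeds in $\C$, so $\widetilde\cS$ has a point with distinct coordinates.

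For a $k$-set $U$, put $s_U(z)=\det(z_i^n)_{n\in U}/\det(z_i^n)_{0\le n<k}$. This Laurent polynomial is nonzero at $z$ exactly when $U$ is a basis of $M(\prod_i(t-z_i))$. It satisfies
\[s_{qU}(z)=s_U(z^q)\,s_{q[0,k-1]}(z).\]
Let $D$ be the common zero set of the $s_U$ with $U$ dependent in $M$. Let $z\in\widetilde\cS$. The Zariski closure of the group generated by $z$ has some number $n$ of components, and the component $E$ containing $z$ is a torsion coset. We claim that $E\subseteq D$.

Choose $p\in\Pi$ with $p\nmid n$. For dependent $U$, the identity above gives $s_U(z^{p^j})=0$ for all $j$. So the linear recurrence sequence $i\mapsto s_U(z^{1+ni})$ has infinitely many zeros. By the Skolem--Mahler--Lech theorem, it vanishes on an infinite arithmetic progression. The corresponding powers of $z$ are Zariski dense in $E$, which proves the claim.

If a component of $D$ meets $\widetilde\cS$, then its very general points lie in $\widetilde\cS$. By the claim, they lie in torsion cosets contained in $D$. There are only countably many torsion cosets, so the component is one of them. This describes the closure of $\widetilde\cS$.

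Finally, take $z\in\widetilde\cS$ with distinct coordinates. Since $z\in E\subseteq D$, the generic point of $E$ has matroid $M$ and distinct coordinates. Write it as $(\zeta_iy^{\omega_i})_i$, with roots of unity $\zeta_i$ and Laurent monomials $y^{\omega_i}$. At this point, every coefficient of every determinant $\det(z_i^n)_{n\in U}$ is a signed sum of at most $k!$ elements of the finite group generated by the $\zeta_i$. There are finitely many such sums. Reducing modulo any prime that divides none of the nonzero ones gives a realization of $M$.
\end{proof}

\begin{rem}\label{rem:Sharp}
Neither hypothesis of Theorem \ref{thm:Main} can be weakened. If $\Sigma$ is infinite, take $X=\Spec\Z[x,y]/(y^2-x^3-1)$. By Theorem \ref{thm:Rigidity}, all components over $\C$ of a stratum with image $X_\Sigma$ would be unirational, so none could dominate the curve $X_\C$.

If a stratum has a point over an algebraic extension of $\F_p$, then $t^d\equiv1$ modulo $f$ for some $d>0$. Every point of the stratum then divides a binomial of degree $d$, so its fiber over $\F_p$ has dimension at most one. Hence it cannot map onto $\A^2_{\F_p}$.
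\end{rem}

\begin{cor}\label{cor:Char}
A nonempty subset of $\{0\}\cup\{\text{primes}\}$ is the characteristic set of a matroid stratum of some $(\P^1)^{[k]}$ if and only if it is finite, or it is cofinite and contains $0$.
\end{cor}
\begin{proof}
Necessity is Theorem \ref{thm:Rigidity}. Let $\Sigma$ be a finite set of primes, and put $n=\prod_{p\in\Sigma}p$. Theorem \ref{thm:Main} gives the characteristic set $\Sigma\cup\{0\}$ for $X=\Spec\Z$. If $\Sigma\ne\emptyset$, it gives $\Sigma$ for $X=\Spec\Z/n\Z$.

For $k=2$, the matroid $M(f)$ records exactly the order of $t$ in $(K[t]/(f))^\times/K^\times$. Over algebraically closed fields, every finite order greater than $1$ occurs in characteristic zero. In characteristic $p$, those that occur are $p$ and the ones prime to $p$. So for $\Sigma\ne\emptyset$, the stratum of order $n^2$ misses exactly the characteristics in $\Sigma$. The stratum of $t-1$ has points in all characteristics.
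\end{proof}

By contrast, a finite matroid that is realizable in characteristic zero is realizable in almost all characteristics \cite{Oxley}. The finite sets containing $0$ therefore depend on considering all degrees at once.

\begin{question}
Our construction makes $k$ and $e$ very large, and it does not classify the strata for a fixed $k$. Theorem \ref{thm:ThreeColumns} needs no auxiliary parameters, but it describes finite intersections and closures rather than the strata themselves. Is every complex singularity defined over $\overline\Q$ analytically isomorphic to a slice for the $\Gm$-action on a stratum, with no further smooth factor?
\end{question}

\end{document}
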